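\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\cV}{\mathcal V}\newcommand{\cD}{\mathcal D}\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cK}{\mathcal K}
\newcommand{\Cinf}{\mathcal C^\infty}\newcommand{\h}{\hbar}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1}\par\nopagebreak\noindent}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\RHom}{RHom}

\title{The quantum BFV-complex and the Cattaneo--Felder $A_\infty$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"atz proved that the BFV-complex of a coisotropic submanifold $S$ is $L_\infty$ quasi-isomorphic to the strong homotopy Lie algebroid of $S$. We prove that this equivalence survives deformation quantization, to all orders and with no assumption on anomalies. We construct an $A_\infty$-morphism from the Cattaneo--Felder quantization of the strong homotopy Lie algebroid to the Kontsevich quantization of the BFV-complex. Its classical limit is an $L_\infty$ quasi-isomorphism, and after a rescaling of the ghost momenta it is a weak equivalence over $\mathbb R[[\h]]$.

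We also identify the quantized BFV-algebra with the endomorphisms of a projective module over the ambient star product. Hence, for every star product, solutions of the Cattaneo--Felder anomaly equation, nilpotent quantum BFV-charges and modules deforming $\Cinf(S)$ are in bijection up to equivalence. The Cattaneo--Felder algebra computes the derived endomorphisms of these modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The reduced Poisson algebra of a coisotropic submanifold $S$ has two homological models: the BFV-complex and the strong homotopy Lie algebroid of \cite{OP}, \cite{CF2}. The main theorem of Sch\"atz \cite[\S4.2]{Sch} says that they are $L_\infty$ quasi-isomorphic. Both models can be quantized. Cattaneo and Felder \cite{CF2} deform the strong homotopy Lie algebroid to a curved $A_\infty$-algebra. Quantizations on the BFV side go back to \cite{BHW}, \cite{Bo1} in the symplectic case and, by way of Kontsevich's formality theorem, to \cite{LS}. Either procedure may produce an anomaly: a curvature term in the first, a charge of nonzero square in the second.

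Our first main result, Theorem \ref{thm:main} in subsection \ref{s:main}, is that the two quantizations are equivalent, anomalies included. The theorem of Sch\"atz is its classical limit. The result holds for every formal Poisson structure and every submanifold, coisotropic or not.

The second main result says what these algebras compute. We show that the quantized BFV-bracket is Morita equivalent to the star product of the ambient manifold (Theorem \ref{thm:morita} in subsection \ref{s:morita}). It follows that the Cattaneo--Felder anomaly is the complete obstruction to deforming $\Cinf(S)$ to a module over a given star product. Moreover the Cattaneo--Felder algebra classifies such modules and computes their Ext-algebras. See Theorem \ref{thm:modules} and Corollary \ref{cor:global}.

The theorem of Sch\"atz has been extended to Jacobi manifolds in \cite{LTV}, and homotopy transfer compatible with products is developed in \cite{BCSX}. These results are classical. Further existence theorems for quantizations are in \cite{Pr}, \cite{AM}. To our knowledge the two quantizations have not been compared before. The closest precedent for Theorem \ref{thm:modules} is the formality theorem for two branes of Calaque, Felder, Ferrario and Rossi \cite{CFFR}, together with \cite{Sh}, \cite{FRW}. These papers give a Koszul duality of this kind for linear subspaces of a vector space, in line with the programme of \cite{CF1}. Our result is global and needs no new configuration space integrals. Modules on coisotropic submanifolds of symplectic manifolds were studied in depth by Bordemann \cite{Bo2}.

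Several tools are borrowed. The Fourier transform is that of \cite{CF2}. The globalization follows \cite{CFT}, \cite{Do}, \cite{CF2}. Gauge transformations by function-valued forms are used in the spirit of \cite{Se}, \cite{BDW}.

Section \ref{s:pre} fixes notation and states the results we quote. Section \ref{s:qBFV} quantizes the BFV-bracket. Section \ref{s:CF} compares the two quantizations, and section \ref{s:def} treats modules. The Appendix recalls the globalization of the formality morphism in the form we need.

\section{Preliminaries}\label{s:pre}

\subsection{Curved $A_\infty$-algebras}\label{s:ainf}
Our algebras are $\h$-adically complete and torsion-free over $\mathbb R[[\h]]$. A \textsf{curved $A_\infty$-structure} $\mu=(\mu_m)_{m\ge0}$ is a Maurer--Cartan (MC) element for the Gerstenhaber bracket. D\'ecalage signs are suppressed throughout. A morphism $F=(F_m)_{m\ge0}$ may have a constant term, provided the sums involved converge. It is a \textsf{weak equivalence} if $F_0$ and both curvatures vanish modulo $\h$ and $F_1$ is a quasi-isomorphism modulo $\h$. Symmetrization turns $A_\infty$-structures and morphisms into $L_\infty$-structures and morphisms.

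The \textsf{twist} of $\mu$ by an element $a$ of degree one is $\mu^a:=e^{[-,a]}\mu$. Its curvature is $\sum_m\mu_m(a,\dots,a)$. The twist of an associative algebra $(L,\star)$ by $Q$ is the curved differential graded algebra
\[
L_Q:=(L,\;Q\star Q,\;[Q,-]_\star,\;\star).
\]
A morphism into $L_Q$ with constant term $F_0$ is the same as a morphism into $L_{Q+F_0}$ without constant term.

We use the Goldman--Millson theorem in the form of \cite{DR}:
\begin{itemize}
\item[(GM)] Let $\mathfrak g=\mathcal F_1\mathfrak g$ and $\mathfrak g'=\mathcal F_1\mathfrak g'$ be complete filtered flat $L_\infty$-algebras. A filtered $L_\infty$-morphism between them which is a quasi-isomorphism on each $\mathcal F_n$ induces a bijection on gauge classes of MC-elements.
\end{itemize}

\subsection{The formality morphism}\label{s:formality}
Let $\cM$ be the graded manifold given by a graded vector bundle $W\to B$ concentrated in odd degrees. Let $\cV(\cM)$ be the product over $k\geq0$ of the spaces of $k$-vector fields. Let $\cD(\cM)$ be the product over $m\ge0$ of the spaces of polydifferential operators of arity $m$. The \textsf{internal degree} is the degree as an operator on functions, and the \textsf{total degree} adds $k$ or $m$ to it. After a shift both spaces are differential graded Lie algebras. We write $\mathsf m$ for the commutative product.

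On a graded vector space, Kontsevich's $L_\infty$-morphism $U:\cV\leadsto\cD$ has the following properties. See \cite[\S\S6--7]{K}, and \cite[Appendix]{CF2} for the graded case, in which the weights of the graphs are the same.
\begin{itemize}
\item[(K1)] $U_n$ is a sum over graphs without loops or multiple edges, weighted by integrals over configurations in the upper half-plane. It is equivariant under linear maps and under linear vector fields of any degree. $U_1$ is the Hochschild--Kostant--Rosenberg map, normalized so that the symmetrization of $U_1(X)$ is the derived bracket of $X$.
\item[(K2)] If $X_i$ is a $k_i$-vector field, then $U_n(X_1,\dots,X_n)$ has arity $2+\sum_i(k_i-2)$.
\item[(K3)] For $n\ge2$, $U_n(X_1,\dots,X_n)=0$ if one $X_i$ is a linear vector field, or if all $X_i$ are vector fields.
\end{itemize}
We put $U_*(Z):=\sum_{n\ge1}U_n(Z,\dots,Z)/n!$, and likewise for other $L_\infty$-morphisms.

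A \textsf{formal exponential map} $\varphi$ identifies, smoothly in $p\in B$, the formal neighbourhood of $W_p$ in $\cM$ with that of $W_p$ in $T_pB\oplus W_p$. It is linear on the fibres of $W$, restricts to the identity of $W_p$ and induces the identity of $T_pB$. We write $v$ for the coordinates on $T_pB$. Taylor expansion $\tau$ identifies $\cV(\cM)$ and $\cD(\cM)$ with the flat sections of bundles $\hat\cV$ and $\hat\cD$ of formal objects. In a local frame the flat connection is $d+[A,-]$, where $A$ is a one-form with values in formal vector fields. A change of frame transforms $A$ tensorially up to a linear vector field.

Let $\Theta\in\cV(\cM)[[\h]]$ have total degree $2$ and satisfy $[\Theta,\Theta]=0$. By (K3),
\[
\nu(\Theta):=U_*(A+\h\tau\Theta)-A
\]
is a globally defined MC-element of $\h\,\Omega(B,\hat\cD)[[\h]]$.

\begin{Definition}
A \textsf{Kontsevich quantization} of $\Theta$ is a curved $A_\infty$-structure $\mathsf m+\mu$, with $\mu\in\h\cD(\cM)[[\h]]$, such that $\tau\mu$ is gauge equivalent to $\nu(\Theta)$. For a bivector field $\Theta$ the same definition, applied in internal degree zero, gives the \textsf{Kontsevich star products} of $\Theta$.
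\end{Definition}

The next statement is standard. Its proof is recalled in the Appendix.

\begin{Proposition}\label{prop:global}
\begin{enumerate}
\item The map $\tau:\cD(\cM)\to\Omega(B,\hat\cD)$ is a quasi-isomorphism. For the flat connection alone it has a contraction which preserves the arity and commutes with all bundle automorphisms preserving $\varphi$.
\item Kontsevich quantizations and star products exist. They are unique up to gauge equivalence and do not depend on $\varphi$.
\item There is an $L_\infty$-morphism $\cU:\cV(\cM)\leadsto\cD(\cM)$ such that $\mathsf m+\cU_*(\h\Theta)$ is a Kontsevich quantization of $\Theta$. It satisfies (K2), commutes with the same automorphisms, and $\cU_1$ is the Hochschild--Kostant--Rosenberg map.
\end{enumerate}
\end{Proposition}

Put $R_X:=[-,X]$ for $X$ of total degree one, and let $\Theta_t=e^{tR_X}\Theta$. The $L_\infty$-relations show that $\mu_t:=\mathsf m+\cU_*(\h\Theta_t)$ satisfies
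\begin{equation}\label{flow}
\partial_t\mu_t=[\mu_t,\Lambda_t],\qquad
\Lambda_t:=\sum_{n\ge0}\frac1{n!}\,\cU_{n+1}(X,\h\Theta_t,\dots,\h\Theta_t).
\end{equation}
The analogous formula holds for $U$ and gauge paths with coefficients in differential forms.

\subsection{The two classical models}\label{s:classical}
As in \cite{Sch}, the ambient manifold is a vector bundle $E\to S$ of rank $e$ with a connection $\nabla$. We allow a formal Poisson structure $\Pi=\Pi_0+\h\Pi_1+\cdots$ on $E$. Let $\cE\to E$ be the pull back of $E$, and put
\[
N:=\cE^*[1]\oplus\cE[-1],\qquad N_0:=E^*[1],\qquad L:=\Cinf(N)[[\h]].
\]
The projection $p:N\to N_0$ gives $p^*:\Gamma(\wedge E)\to\Cinf(N)$.

Local coordinates on $N$ are $x$ on $S$, fibre coordinates $y^j$ on $E$, ghosts $c_j$ of degree $1$ and ghost momenta $b^j$ of degree $-1$. Write
\[
\eta_j=\partial/\partial y^j,\qquad\gamma^j=\partial/\partial c_j,\qquad\beta_j=\partial/\partial b^j,
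\]
and let $\xi$ denote the horizontal lifts of the $\partial/\partial x$ to the vector bundle $N\to S$. The elements
\[
\Omega_0=y^jc_j,\qquad G=\gamma^j\beta_j,\qquad\delta=[G,\Omega_0]=y^j\beta_j,\qquad P=\eta_j\gamma^j
\]
of $\cV(N)$ are globally defined and commute with the $\xi$.

The \textsf{weight} $w$ is the degree under scaling of $b$ alone. Thus $b$ has weight $1$ and $\beta$ has weight $-1$. All weights are at most $e$. A subscript on a multivector field on $N$ denotes a weight component.

We quote three facts from \cite[\S\S3.2--3.3]{Sch}.
\begin{itemize}
\item There is a Poisson bivector field $\hat\Pi=G+\iota_\nabla\Pi+\triangle$ on $N$. Here $\iota_\nabla\Pi=\Pi(x,y,\xi,\eta)$ is the horizontal lift, and $\triangle$ is a sum of terms of weight $\ge1$. The construction is a finite sum and applies verbatim to formal $\Pi$. We fix any such $\hat\Pi$. It defines the bracket $[-,-]_{BFV}$.
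\item The map $p^*:(\Gamma(\wedge E),0)\to(\Cinf(N),\delta)$ is a quasi-isomorphism.
\item If $S$ is coisotropic for $\Pi_0$, there is a \textsf{BFV-charge}: a function $\Omega=\Omega_0+\Omega_1+\cdots$ of degree one, with $\Omega_i$ of weight $i$ and $[\Omega,\Omega]_{BFV}\equiv0$ modulo $\h$.
\end{itemize}
The \textsf{BFV-complex} of $\Pi_0$ is $(L,[\Omega,-]_{BFV},[-,-]_{BFV})$ modulo $\h$.

The \textsf{Fourier transform} of $\Pi$ is
\[
\Pi^\vee:=\Pi(x,-\gamma,\xi,c)\in\cV(N_0)[[\h]],
\]
where $\Pi$ is expanded in its Taylor series along $S$. It satisfies $[\Pi^\vee,\Pi^\vee]=0$. Modulo $\h$ its derived brackets on $\Gamma(\wedge E)$ form the \textsf{strong homotopy Lie algebroid} of $S$ \cite{CF2}. The sign convention in \cite{CF2} differs from ours by $c\mapsto-c$.

\begin{Definition}[\cite{CF2}]
The \textsf{Cattaneo--Felder algebra} $\cA=(\Gamma(\wedge E)[[\h]],\mu_0,\mu_1,\dots)$ is a Kontsevich quantization of $\Pi^\vee$.
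\end{Definition}

We fix a connection on $TS$. Using $\nabla$, split $T_{(s,y)}E=T_sS\oplus E_s$ and write $v=(v',u)$ accordingly. The formal exponential map of $N$ at $(s,y)$ sends $(v',u,c,b)$ to the parallel transport of $(y+u,c,b)$ along the geodesic with initial velocity $v'$. The same rule defines formal exponential maps of $E$ and $N_0$.

\section{The quantum BFV-complex}\label{s:qBFV}

\subsection{The rescaled Ghost Momenta}
Let $L'\subset L[\h^{-1}]$ be the lattice of power series in $\h$ whose coefficients are functions of $x,y,c$ and $b':=b/\h$. Then
\begin{equation}\label{ideal}
L\subset L',\qquad \mathfrak m:=\h L+(b)\subset\h L',
\end{equation}
where $(b)$ is the ideal of $L$ generated by the ghost momenta.

A term of order $\h^j$ and weight $w$ has \textsf{level} $j+w$. Levels add under brackets and under the $U_n$. Operators of level $\ge0$ preserve $L'$, and those of level $\ge1$ map $L'$ to $\h L'$.

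The fibrewise Moyal product $\mathsf m_G:=\mathsf m+U_*(\h G)$ has level zero. It makes $L'/\h L'$ the Clifford algebra with relations $c_ib'^j+b'^jc_i=\delta_i^j$. Letting $b'$ act by multiplication and $c$ by contraction, we get
\begin{equation}\label{clifford}
L'/\h L'=\End_{\Cinf(E)}\Gamma(\wedge\cE^*).
\end{equation}
Here $\Omega_0$ is the Koszul differential, and $[\Omega_0,-]$ is $\delta$ in the variables $b'$. We call a star product on $L$ \textsf{adapted} if it differs from $\mathsf m_G$ by terms of level $\ge1$.

\subsection{Quantizing the BFV-Bracket}\label{s:morita}

\begin{Theorem}\label{thm:morita}
Let $E\to S$ be a vector bundle with a formal Poisson structure $\Pi$, and let $\cO=(\Cinf(E)[[\h]],\star_E)$ be a Kontsevich star product of $\Pi$.

Then there are an adapted Kontsevich star product $\star$ of $\hat\Pi$, a finitely generated projective graded right $\cO$-module $\cP$ with $\cP/\h\cP=\Gamma(\wedge\cE^*)$, and an isomorphism of graded algebras
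\[
(L',\star)\cong\End_\cO(\cP)
\]
which reduces to \eqref{clifford} modulo $\h$.
\end{Theorem}

\begin{proof}
We work with forms on $E$, in internal degree zero. A MC-element of $\Omega(E,\hat\cD)$ then amounts to a triple $(*,D,C)$: a fibrewise associative product, a connection by derivations, and a closed two-form with $D^2=[C,-]$. A gauge transformation is a pair $(\Phi,\theta)$. The one-form $\theta$ replaces $D$ by $D+[\theta,-]$ and $C$ by $C+D\theta+\theta*\theta$, and $\Phi$ is a fibrewise isomorphism. Call the pair \textsf{admissible} if $\Phi-\mathrm{id}$ has level $\ge1$ and $\theta$ has level $\ge0$. Admissible pairs form a group.

Let $A$ and $A^E$ be the connection forms of $N$ and $E$. Their difference is a vector field along $(c,b)$ which is linear in $(c,b)$, with coefficients depending on $v$.

\step{Step 1) the adapted star product:}
The level zero part of $\mathsf m+U_*(A+\h\tau\hat\Pi)$ is $\mathsf m+U_*(A+\h G)$, and all other terms have level $\ge1$. We claim that this part equals $A+\mathsf m_G$.

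Graphs containing only $A$ contribute $A$, by (K3). Consider a graph containing both $A$ and $G$. By (K2), the $A$-vertices and the boundary vertices together number two. Since $G$ is constant, the two edges leaving a $G$-vertex end at these two vertices. So only the part $A-A^E$ contributes. No derivative in $v$ then occurs, so $v$ is a parameter and $A-A^E$ acts as a linear vector field. By (K3) the total contribution vanishes, which proves the claim.

Let $\mathfrak j$ be the Lie algebra of elements which are divisible by $\h$ and have level $\ge1$. Equip it with the $\h$-adic filtration and with the differential twisted by the flat element $\mathsf m_G$. The contraction of Proposition \ref{prop:global} preserves weights, so (GM) applies to $\tau$ on $\mathfrak j$. We obtain an adapted Kontsevich star product $\star$, and an admissible pair relating $\mathsf m+U_*(A+\h\tau\hat\Pi)$ to $(\tau\star,\,d+A,\,0)$.

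\step{Step 2) a product model:}
Choose a fibre metric on $\cE$ and a metric connection $\nabla'$. Let $\Gamma'$ be its connection form, acting on $(c,b)$ as a linear vector field independent of $v$. Its curvature is $-[G,\varrho]$ for a unique two-form $\varrho$ with values in functions bilinear in $c$ and $b$. Put
\[
Z:=A+\tau\hat\Pi,\qquad Z':=A^E+\tau\Pi+\Gamma'+G+\varrho .
\]
Both satisfy $dZ+\frac12[Z,Z]=0$. For $Z'$ this holds because $A^E+\tau\Pi$ involves only $v$, the other terms involve only $(c,b)$, the connection $\nabla'$ preserves $G$, and $\varrho$ satisfies the Bianchi identity. The difference $Z-Z'$ is globally defined.

Up to signs, $[G,-]$ is the derivation $c\mapsto\beta$, $b\mapsto\gamma$. By the Euler homotopy, a cocycle which vanishes at $c=b=\gamma=\beta=0$ is exact. This applies to all cocycles of positive weight.

Both $Z$ and $Z'$ have the component $G$ in weight $-1$. Suppose they agree in all weights $<i$, where $i\geq0$. The MC-equation in weight $i-1$ gives $[G,Z_i-Z'_i]=0$. For $i=0$, both $Z_0$ and $Z'_0$ restrict to $A^E+\tau\Pi$ at $c=b=\gamma=\beta=0$. So in all cases $Z_i-Z_i'$ is exact, and a gauge transformation with a generator of weight $i+1$ removes it.

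After finitely many steps $Z$ is transformed into $Z'$. Each generator has the form $X+f$, where $X$ is a vector field, $f$ is a function-valued one-form, and both have positive weight.

\step{Step 3) quantizing the gauge transformation:}
Multiplication of $k$-vector fields by $\h^{k-1}$ is an automorphism of the Lie algebra with $\h$ inverted. It turns $Z$ into $A+\h\tau\hat\Pi$, the generators into $X+\h^{-1}f$, and $Z'$ into
\[
Z'_\h=A^E+\h\tau\Pi+\Gamma'+\h G+\h^{-1}\varrho .
\]
All these elements have level $\ge0$, hence so do the gauge paths $Z_t$. Moreover $X$ has level $\ge1$.

By (K2), at most two vertices of a graph carry a form of positive degree. Every other vertex decorated by $Z_t$ is a bivector field divisible by $\h$. Therefore $U_*(Z_t)$ and the generator $\Lambda_t$ in \eqref{flow} converge, and have level $\geq0$. The zero-form part of $\Lambda_t$ contains $X$, so it has level $\ge1$. Integrating the flow gives an admissible pair relating $\mathsf m+U_*(A+\h\tau\hat\Pi)$ to $\mathsf m+U_*(Z'_\h)$.

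\step{Step 4) quantizing the product model:}
We compute $\mathsf m+U_*(Z'_\h)$. By (K3), $\Gamma'$ occurs only through $U_1$.

In arity two, only $\tau\Pi$ and $G$ occur, and no edge joins them. With the boundary points fixed at $0$ and $1$ the weight integrals factorize. So the product is the tensor product of $\mathsf m+U_*(\h\tau\Pi)$ and $\mathsf m_G$.

In arity one or zero, at most one vertex depends on $(c,b)$: the boundary vertex or $\varrho$. So no $G$-vertex can occur. A $\varrho$-vertex is then isolated. The weight of such a graph vanishes unless $\varrho$ is its only vertex, because the integrand does not depend on the position of that vertex.

Thus $\mathsf m+U_*(Z'_\h)$ is the tensor product of $\mathsf m+U_*(A^E+\h\tau\Pi)$ with the triple $(\mathsf m_G,\nabla',C')$, where $C'$ is the two-form given by $\h^{-1}\varrho$. Under \eqref{clifford}, $C'$ is the curvature of $\nabla'$ on $\wedge\cE^*$. Indeed, the two have the same adjoint action, so they differ by a scalar. Both are bilinear in $(c,b')$ with no constant term, because the curvature of a metric connection is traceless.

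Finally, by the definition of $\star_E$, the first tensor factor is related to $(\tau\star_E,\,d+A^E,\,0)$ by a gauge transformation which is trivial modulo $\h$.

\step{Step 5) the module:}
Let $\hat\cO$ be the bundle of formal functions of $v$, with product $\tau\star_E$. Let $D'$ be the tensor product of $d+A^E$ and $\nabla'$ on $\hat\cO\otimes\wedge\cE^*$. Composing the admissible pairs found above gives an isomorphism $\Phi\equiv\mathrm{id}$ modulo $\h$ from the Taylor bundle of $(L',\star)$ onto $\hat\cO\otimes\End(\wedge\cE^*)$. It carries $d+A$ to $[D'+\theta,-]$, where $\theta$ is a one-form with values in $\hat\cO\otimes\End(\wedge\cE^*)$ such that
\[
C'+[D',\theta]+\theta*\theta=0 .
\]
So $D'+\theta$, with $\theta$ acting from the left, is a flat connection on $\hat\cO\otimes\wedge\cE^*$. Let $\cP$ be its space of flat sections. It is an $L'$-$\cO$-bimodule.

Modulo $\h$, the one-form $\theta$ is linear over functions of $v$, so it does not lower the degree in $v$. Fedosov's argument (see the Appendix) shows that modulo $\h$ the de Rham complex of $D'+\theta$ is acyclic in positive degrees. It also shows that evaluation at $v=0$ identifies the flat sections with $\Gamma(\wedge\cE^*)$.

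Hence $\cP\cong\Gamma(\wedge\cE^*)[[\h]]$ over $\mathbb R[[\h]]$, and both actions are the standard ones modulo $\h$. Idempotents lift modulo $\h$, so $\cP$ is finitely generated and projective over $\cO$. The map $L'\to\End_\cO(\cP)$ reduces to \eqref{clifford}, hence is an isomorphism.
\end{proof}

\begin{Definition}
Let $\star$ be a Kontsevich star product of $\hat\Pi$, and let $\Omega$ be a BFV-charge. A \textsf{quantum BFV-charge} is an element $Q\in L$ of degree one with $Q\equiv\Omega$ modulo $\h$. We call $L_Q$ a \textsf{quantum BFV-complex}, and we call $Q$ \textsf{nilpotent} if $Q\star Q=0$.
\end{Definition}

\section{Connection to the Cattaneo--Felder Algebra}\label{s:CF}

\subsection{A Normal Form}\label{s:normal}
Let $\kappa$ be the action of $\mathbb R_{>0}$ on $N$ which scales $y$ and $b$ simultaneously. It preserves the formal exponential map. We call an object \textsf{invariant} if it is fixed by $\kappa$.

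The invariant functions are exactly those pulled back from $N_0$. So an invariant multivector field or polydifferential operator restricts to one on $N_0$. We denote this restriction by $r$. It preserves brackets and differentials, and it kills $\delta$ and all invariant elements of nonzero weight.

Let $s_t$ be the automorphism of $\cV(N)$ which multiplies $y,b,\eta,\beta$ by $t$ and fixes $x,c,\xi,\gamma$. The image of $s_0$ is the horizontal lift of $\cV(N_0)$. Under this identification $s_0=r$ on invariant elements.

\begin{Lemma}\label{l:homotopy}
There is an operator $H$ on $\cV(N)$ with
\[
[\delta,HX]+H[\delta,X]=X-s_0X .
\]
It commutes with $\kappa$, raises the weight by one and preserves $k$-vector fields. The same holds for formal multivector fields in $(v',u,c,b)$, with $\delta=u^j\beta_j$.
\end{Lemma}

\begin{proof}
The derivation $[\delta,-]$ sends $b\mapsto y$ and $\eta\mapsto-\beta$, and kills the other generators. Let $K$ be the odd derivation with $y\mapsto b$ and $\beta\mapsto-\eta$. The commutator of the two generates $s_t$. Put $H:=\int_0^1Ks_t\,dt/t$. The integral converges since $Ks_0=0$.
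\end{proof}

\begin{Proposition}\label{prop:normal}
Let $\Omega=\Omega_0+\Omega_1+\cdots$ be any function of degree one with $\Omega_i$ of weight $i$, and put $\Theta:=e^{R_\Omega}\hat\Pi$. There are elements $\lambda_1,\dots,\lambda_e\in\cV(N)[[\h]]$ of total degree one, with $\lambda_i$ of weight $i$, such that
\[
\Theta':=e^{R_{\lambda_e}}\cdots e^{R_{\lambda_1}}e^{R_P}\,\Theta
\]
is invariant, is the sum of $\delta$ and terms of weight $\ge0$, and satisfies $r\Theta'=\Pi^\vee$. If $\Omega$ is a BFV-charge, the $\lambda_i$ have no function component modulo $\h$.
\end{Proposition}

\begin{proof}
The derivations $R_{\Omega_0}$ and $R_P$ act on generators by
\[
R_{\Omega_0}:\ \eta\mapsto c,\ \ \gamma\mapsto y,\qquad\qquad R_P:\ y\mapsto-\gamma,\ \ c\mapsto-\eta,
\]
and kill the remaining ones. The series $e^{R_P}$ converges because $R_P$ raises $k$. The components of $\Theta$ of lowest weight are
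\[
\Theta_{-1}=G+\delta=(\gamma^j+y^j)\beta_j,\qquad
\Theta_0=\Pi(x,y,\xi,\eta+c)+[G+\delta,\Omega_1].
\]
Hence $\tilde\Theta:=e^{R_P}\Theta$ has
\[
\tilde\Theta_{-1}=\delta,\qquad\tilde\Theta_0=\Pi(x,y-\gamma,\xi,c)+[\delta,e^{R_P}\Omega_1].
\]
In particular $s_0\tilde\Theta=\Pi^\vee$.

Suppose the components of $\tilde\Theta$ of weight $<i$ are invariant, where $i\ge0$. The MC-equation in weight $i-1$ shows that $[\delta,\tilde\Theta_i]$ is invariant. Put $\lambda_{i+1}:=-H\tilde\Theta_i$. Then $e^{R_{\lambda_{i+1}}}$ leaves the lower components unchanged and replaces $\tilde\Theta_i$ by
\[
\tilde\Theta_i-[\delta,H\tilde\Theta_i]=s_0\tilde\Theta_i+H[\delta,\tilde\Theta_i],
\]
which is invariant. It does not change $s_0\tilde\Theta$. We repeat this for $i=0,\dots,e$, noting that $\lambda_{e+1}=0$.

If $\Omega$ is a BFV-charge, then $\Theta$ has no function component modulo $\h$. This property is preserved by $H$ and by brackets.
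\end{proof}

The normal form is useful because it is quantized without corrections from the variables $y$ and $b$.

\begin{Proposition}\label{prop:sub}
There is an invariant Kontsevich quantization $\mathsf m+\mu'$ of $\Theta'$ such that $\mathsf m+r\mu'$ is a Kontsevich quantization of $\Pi^\vee$. In particular $p^*$ is a strict morphism from the latter to the former.
\end{Proposition}

\begin{proof}
Extend $r$ to invariant elements of $\Omega(E,\hat\cV)$ and $\Omega(E,\hat\cD)$: pull back the forms to $S$ and restrict to functions of $(v',c)$. This map preserves brackets, commutes with $\tau$, and sends $A$ to the connection form $A^{N_0}$ of $N_0$.

\step{claim: $r\,\nu(\Theta')=\nu(\Pi^\vee)$.}
Pull back all forms to $S$ and work in local frames of $TS$ and $E$. There $\tau\delta$ is the linear vector field $u^j\beta_j$, which we again call $\delta$. By (K3) it contributes only the summand $\h\delta$ to $\nu(\Theta')$, and $r$ kills this summand. All remaining vertices have weight $\ge0$, and $r$ kills terms of positive weight. So it suffices to compute $rU_*(Z)$ for $Z:=A+\h\tau\Theta'_0$.

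We have $[\delta,A]=0$, because $\delta$ is flat and is constant in the frame. We have $[\delta,\Theta'_0]=0$ by the MC-equation. Lemma \ref{l:homotopy} therefore gives
\[
Z=Z^0+[\delta,Y],\qquad Z^0:=s_0Z=A^{N_0}+\h\tau\Pi^\vee,\qquad Y:=HZ,
\]
with $Y$ invariant. Put $Z^t:=Z^0+t[\delta,Y]$, so that $[\delta,Z^t]=0$. By equivariance under $\delta$,
\[
\partial_tU_*(Z^t)=\Big[\delta,\ \sum_{n\ge0}\frac1{n!}U_{n+1}(Y,Z^t,\dots,Z^t)\Big].
\]
The sum converges, since each term of $Z^t$ has positive form degree or is divisible by $\h$. The sum is invariant and $r\delta=0$, so $r$ kills the right hand side.

Hence $rU_*(Z)=rU_*(Z^0)$. Since $Z^0$ does not involve $u$ or $b$, the graph formula identifies the latter with $U_*(A^{N_0}+\h\tau\Pi^\vee)$ computed on $N_0$. This proves the claim.

\smallskip
By Proposition \ref{prop:global}(1), $\tau$ is a quasi-isomorphism on invariant elements. By (GM) there are an invariant $\mu'$ and an invariant gauge equivalence between $\tau\mu'$ and $\nu(\Theta')$. Applying $r$ gives a gauge equivalence between $\tau r\mu'$ and $\nu(\Pi^\vee)$.
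\end{proof}

\subsection{Relation of the two Quantizations}\label{s:main}

\begin{Theorem}\label{thm:main}
Let $E\to S$ be a vector bundle with a formal Poisson structure $\Pi$. Let $\cA$ be the Cattaneo--Felder algebra, and let $\star$ be any Kontsevich star product of $\hat\Pi$.

Then there are an element $Q\in L$ of degree one and an $A_\infty$-morphism
\[
F=(F_m)_{m\ge1}:\ \cA\leadsto L_Q=(L,\;Q\star Q,\;[Q,-]_\star,\;\star)
\]
with the following properties.
\begin{enumerate}
\item Modulo $\mathfrak m$ we have $Q\equiv\Omega_0$, $F_1\equiv p^*$, and $F_m\equiv0$ for $m\ge2$.
\item If $\star$ is adapted, then $F:\cA\leadsto L'_Q$ is a weak equivalence over $\mathbb R[[\h]]$.
\item Suppose that $S$ is coisotropic for $\Pi_0$, and let $\Omega$ be any BFV-charge. Then one can choose $Q\equiv\Omega$ modulo $\h$. For this choice, the symmetrization of $F$ modulo $\h$ is an $L_\infty$ quasi-isomorphism from the strong homotopy Lie algebroid to the BFV-complex.
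\end{enumerate}
\end{Theorem}

In particular the two anomalies correspond to all orders: $F_1(\mu_0)=Q\star Q$. Part (3) contains the theorem of Sch\"atz. The lattice $L'$ is needed in (2) because the differential of $L_Q$ vanishes modulo $\h L$. The two lattices agree once $\h$ is inverted.

\begin{proof}
Any two choices of $\cA$, or of $\star$, are related by an isomorphism which is the identity modulo $\h$. Such isomorphisms do not affect (1) or (3) once constant terms are absorbed into $Q$. We will deduce (2) from (1). So for the construction we may take $\star=\mathsf m+\cU_*(\h\hat\Pi)$, and we may take for $\cA$ the algebra of Proposition \ref{prop:sub}.

Let $\Omega$ be the given BFV-charge in case (3), and let $\Omega=\Omega_0$ otherwise. Define $\Theta$ and $\Theta'$ as in Proposition \ref{prop:normal}.

\step{Step 1) the quantization of $\Theta$:}
Apply \eqref{flow} to the path $e^{tR_\Omega}\hat\Pi$. Its components are $k$-vector fields with $k\le2$, and $\Omega$ is a function. By (K2), only the bivector component $\hat\Pi$ contributes to $\Lambda_t$. So $\Lambda_t$ is the function
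\[
\Omega_\h:=\sum_{n\ge0}\frac{1}{n!}\,\cU_{n+1}(\Omega,\h\hat\Pi,\dots,\h\hat\Pi)\equiv\Omega\pmod\h,
\]
which is independent of $t$. Hence $\mathsf m+\cU_*(\h\Theta)$ is the structure of $L_{\Omega_\h}$.

\step{Step 2) quantizing the passage to $\Theta'$:}
The generators $P$ and $\lambda_i$ are not divisible by $\h$, so convergence needs an argument. Assign to a term of order $\h^j$, weight $w$ and arity $m$ the number
\[
\rho:=4j+2w+m-1 .
\]
For a $k$-vector field use $m=k$. Then $\rho$ is additive under brackets, and the Hochschild differential raises it. By (K2) and equivariance, $\cU_{n+1}$ adds the values of $\rho$ and subtracts $n$.

We have $\rho\ge1$ on $P$ and on the $\lambda_i$. Along the gauge paths joining $\Theta$ to $\Theta'$ all weights are $\ge-1$, and a term of weight $-1$ has $k\ge1$. So $\rho\ge2$ on $\h\Theta_t$. Consequently $\rho\ge n+1$ on the $n$th term of $\Lambda_t$ in \eqref{flow}.

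The elements of $\cD(N)[[\h]]$ with $\rho\ge1$ form a complete filtered Lie algebra. At fixed arity, $\rho\to\infty$ forces $j\to\infty$, because $w\le e$. So the flows \eqref{flow} integrate to an $A_\infty$-isomorphism
\[
g:\ (L,\mathsf m+\cU_*(\h\Theta'))\leadsto L_{\Omega_\h},
\]
and all sums involving its constant term converge. Modulo $\h$, the isomorphism $g$ is a product of exponentials of $-\cU_1(P)$ and of the $-\cU_1(\lambda_i)$.

\step{Step 3) the morphism:}
Both $\mathsf m+\mu'$ and $\mathsf m+\cU_*(\h\Theta')$ are Kontsevich quantizations of $\Theta'$. So there is an $A_\infty$-isomorphism $g'\equiv\mathrm{id}$ modulo $\h$ from the first to the second. Put
\[
F:=g\circ g'\circ p^*,\qquad Q:=\Omega_\h+F_0 .
\]
Dropping $F_0$ gives a morphism $\cA\leadsto L_Q$.

Modulo $\h$, every term of $g$ containing some $\lambda_i$ has positive weight, so it takes values in $(b)$. The operator $\cU_1(P)$ vanishes on pairs of functions independent of $y$. Thus $F\equiv p^*$ modulo $\mathfrak m$, which proves (1).

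Let $\star$ be adapted. By (1) and \eqref{ideal}, the reduction of $L'_Q$ modulo $\h$ is the Clifford algebra with differential $\delta$, and $F$ reduces to the strict morphism $p^*$. The reduction of $\cA$ is $\Gamma(\wedge E)$ with zero differential. Since $p^*$ is a quasi-isomorphism, (2) follows.

\step{Step 4) the classical limit:}
In case (3), the $\lambda_i$ have no function component modulo $\h$. So $F_0\equiv0$ and $Q\equiv\Omega$ modulo $\h$.

The symmetrizations of $\cA$ and $L_Q$ are both divisible by $\h$. After division by $\h$ they reduce to the strong homotopy Lie algebroid and to the BFV-complex. The equation for an $L_\infty$-morphism is linear in the pair of structures, so it too can be divided by $\h$ and then reduced.

It remains to see that $F_1$ modulo $\h$ is a quasi-isomorphism. Filter both complexes by the degree in $c$; these filtrations are finite. By (1), the induced map of associated graded complexes is $p^*:(\Gamma(\wedge E),0)\to(\Cinf(N),\delta)$, which is a quasi-isomorphism.
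\end{proof}

\section{The Deformation Problem}\label{s:def}

\subsection{Anomalies, Charges and Modules}\label{s:modules}

\begin{Definition}
Let $\cO$ be the algebra given by a star product on a manifold containing $S$. A \textsf{quantization of $S$ over $\cO$} is an $\h$-adically complete, $\h$-torsion-free right $\cO$-module $\cK$, together with an isomorphism of modules $\cK/\h\cK\cong\Cinf(S)$. Isomorphisms of quantizations are required to be the identity modulo $\h$.
\end{Definition}

\begin{Theorem}\label{thm:modules}
Let $E\to S$ be a vector bundle with a formal Poisson structure $\Pi$. Let $\cO$, $\star$ and $\cP$ be as in Theorem \ref{thm:morita}. There are bijections between
\begin{enumerate}
\item gauge classes of solutions $a\in\h\Gamma(E)[[\h]]$ of the anomaly equation $\sum_m\mu_m(a,\dots,a)=0$ of $\cA$,
\item elements $Q'\in\Omega_0+\h L'$ of degree one with $Q'\star Q'=0$, up to conjugation by elements of degree zero in $1+\h L'$, and
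\item isomorphism classes of quantizations $\cK$ of $S$ over $\cO$.
\end{enumerate}
If $a$ corresponds to $\cK$, there is an $A_\infty$ quasi-isomorphism over $\mathbb R[[\h]]$
\[
\cA^a\leadsto\RHom_\cO(\cK,\cK).
\]
If $S$ is coisotropic for $\Pi_0$, every class in (2) contains a nilpotent quantum BFV-charge lifting any prescribed $\Omega$. Conversely, every nilpotent quantum BFV-charge defines a class in (2).
\end{Theorem}

\begin{proof}
\step{claim A: the sets (1) and (2) are in bijection.}
Take $Q$ and $F$ from Theorem \ref{thm:main}. For $a\in\h\Gamma(E)[[\h]]$ put
\[
Q(a):=Q+\sum_{m\geq1}F_m(a,\dots,a).
\]
Twisting $F$ gives a weak equivalence $F^a:\cA^a\leadsto L'_{Q(a)}$. In particular $Q(a)\star Q(a)=F_1^a(\mu^a_0)$. So $a\mapsto Q(a)$ maps solutions of the anomaly equation to elements as in (2).

Conversely, let $Q'$ be as in (2). Suppose that, for some $n\ge1$,
\[
\mu_0^a=\h^nk,\qquad Q(a)=Q'+\h^nz,\qquad z\in L'.
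\]
This holds for $n=1$ and $a=0$. The identity above gives $\delta z\equiv p^*k$ modulo $\h L'$. Since $p^*$ is a quasi-isomorphism, it follows that $k\equiv0$ and $z\equiv p^*a_n+\delta u$ for some $a_n\in\Gamma(E)$ and some $u\in L'$ of degree zero.

Replace $a$ by $a-\h^na_n$, and $Q'$ by $(1+\h^nu)^{-1}\star Q'\star(1+\h^nu)$. Since $\mu_1^a\equiv0$ modulo $\h$, the hypothesis now holds for $n+1$. The process converges. So every class in (2) contains some $Q(a)$ with $\mu_0^a=0$.

If a solution $a$ exists, apply (GM) to the symmetrization of $F^a:\h\cA^a\leadsto\h L'_{Q(a)}$. The gauge action on the target is conjugation, so the map on classes is bijective.

\step{claim B: the sets (2) and (3) are in bijection.}
By Theorem \ref{thm:morita}, an element $Q'$ as in (2) is the same as an $\cO$-linear differential on $\cP$ which lifts the Koszul differential. The Koszul complex has an $\mathbb R$-linear contraction onto $\Cinf(S)$. By the perturbation lemma, $(\cP,Q')$ is a resolution of a quantization $\cK$ of $S$.

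Conversely, let $\cK$ be given. By projectivity, the restriction map $\Cinf(E)\to\Cinf(S)$ lifts to a map $\cP^0\to\cK$, which is onto by completeness. Its kernel is complete and torsion-free. Since $\cK$ is torsion-free, this kernel reduces modulo $\h$ to the kernel of the restriction map. So the Koszul differential lifts to a surjection from $\cP^{-1}$ onto it. Continuing in this way gives a differential $Q'$ on $\cP$ which resolves $\cK$.

An isomorphism of quantizations lifts to a chain map of these resolutions. Modulo $\h$ this chain map is homotopic to the identity. After correcting it by a lift of the homotopy, it lies in $1+\h L'$. Conjugate differentials clearly give isomorphic quantizations. This proves claim B.

\smallskip
Since $(\cP,Q(a))$ is a projective resolution of $\cK$, the differential graded algebra $L'_{Q(a)}$ represents $\RHom_\cO(\cK,\cK)$. The map $F_1^a$ is a quasi-isomorphism modulo $\h$ between complete torsion-free complexes, hence a quasi-isomorphism.

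If $Q$ is chosen as in Theorem \ref{thm:main}(3), then $Q(a)$ is a quantum BFV-charge. The converse statement follows from \eqref{ideal}.
\end{proof}

\subsection{Arbitrary Star Products}

\begin{Corollary}\label{cor:global}
Let $\cO_M$ be given by any star product on a manifold $M$. Let $S\subset M$ be a closed submanifold with tubular neighbourhood $E$. Let $\Pi$ be a formal Poisson structure which corresponds to the restriction of the star product to $E$ under Kontsevich's classification \cite{K}.

Then Theorem \ref{thm:modules} holds with $\cO_M$ in place of $\cO$ in (3) and in the description of $\cA^a$. In particular, $S$ can be quantized over $\cO_M$ if and only if the Cattaneo--Felder anomaly of $\Pi$ can be removed.
\end{Corollary}

\begin{proof}
We may assume that $1$ is the unit and that $\cO$ is the restriction of $\cO_M$ to $E$. Let $\cK$ be a quantization of $S$ over either algebra. Let $f$ be a function whose support misses $S$. Choose a function $g$ whose support also misses $S$, with $g=1$ near the support of $f$. Then $f=g^{\star n}\star f$ for all $n$, and $g$ acts as zero modulo $\h$. Hence $f$ acts as zero on $\cK$. So both algebras act through the same algebra of power series of germs along $S$, and they have the same quantizations of $S$.

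The restriction map $\RHom_\cO(\cK,\cK)\to\RHom_{\cO_M}(\cK,\cK)$ is a map of derived $\h$-complete complexes. Modulo $\h$ it is the corresponding map for the module $\Cinf(S)$ over $\Cinf(E)$ and over $\Cinf(M)$. The latter map is a quasi-isomorphism, because $\Cinf(E)$ is the localization of $\Cinf(M)$ at the functions without zeros on $E$. Hence so is the former.
\end{proof}

\subsection{An Example}
Willwacher \cite{W} found a Poisson structure on a vector space, vanishing at the origin, for which evaluation at the origin does not deform to a character of the Kontsevich star product. The origin is a coisotropic submanifold, and a quantization of it is exactly such a character. By Theorem \ref{thm:modules}, the Cattaneo--Felder anomaly of this submanifold cannot be removed, and no quantum BFV-charge is nilpotent. So the curvature terms in Theorem \ref{thm:main} cannot be dispensed with, even for coisotropic $S$.

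\appendix
\section{Details on the Globalization}

We recall the proof of Proposition \ref{prop:global}. The arguments are those of \cite{CFT}, \cite{Do} and \cite[Appendix]{CF2}, and are not new.

Fedosov's argument applies to a flat connection of the form $-\partial+D_1$. Here $\partial=dx^i\,\partial/\partial v^i$ acts on coefficients, and $D_1$ does not lower their degree in $v$. Let $\partial^{-1}$ be the Euler homotopy of $\partial$, which raises this degree. Then the series
\[
h=-\sum_{n\ge0}(\partial^{-1}D_1)^n\partial^{-1}
\]
converges. It contracts the de Rham complex onto the flat sections, and these are determined by their arbitrary values at $v=0$.

For $\hat\cD$ this gives a contraction $(\tau,\sigma,h)$ onto $\cD(\cM)$, where
\[
(\sigma\Psi)(f_1,\dots,f_m)=\Psi(\tau f_1,\dots,\tau f_m)|_{v=0}
\]
on zero-forms and $\sigma$ vanishes on forms of positive degree. All three maps are canonically determined by $\varphi$. The Hochschild differential commutes with $\tau$ and $\sigma$. Adding it as a perturbation only changes $h$, by a finite sum. This proves (1). Existence and uniqueness in (2) follow from (GM).

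Two formal exponential maps are joined by a smooth path. The path defines a flat connection over $B\times[0,1]$, which is conjugate by fibrewise formal diffeomorphisms to a pull back from $B$. Its de Rham complex therefore again resolves $\cD(\cM)$. By (GM), the element $\nu(\Theta)$ over $B\times[0,1]$ is gauge equivalent to the Taylor expansion of a single $\mu$. Restricting to both ends shows the independence of $\varphi$.

Homotopy transfer along the contraction reproduces the differential graded Lie algebra $\cD(\cM)$, because $\tau$ is a strict morphism and $h\tau=0$. It also gives an $L_\infty$ quasi-isomorphism $\mathcal T:\Omega(B,\hat\cD)\leadsto\cD(\cM)$ with $\mathcal T_1=\sigma$ and $\mathcal T\circ\tau=\mathrm{id}$, by universal formulas \cite{Be}. Let $U^A$ be the twist of $U$ by $A$, which is globally defined by (K3). Put
\[
\cU:=\mathcal T\circ U^A\circ\tau .
\]
Then $\cU_*(\h\Theta)=\mathcal T_*\nu(\Theta)$, and $\tau\mathcal T_*\nu(\Theta)$ is gauge equivalent to $\nu(\Theta)$ by (GM). The morphism $\cU$ commutes with the symmetries of $\varphi$ and preserves the internal degree. Since $\cU_n$ has degree $1-n$, this gives (K2). Finally $\cU_1=\sigma U_1\tau$ is the Hochschild--Kostant--Rosenberg map. This proves (3).

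\end{document}
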